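\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Phase structure of the massive Gross-Neveu model in toroidal topologies: any number of flavors and any coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the singularities of the $N$-component, $D$-dimensional massive Gross-Neveu model on a torus, at zero and finite temperature. On the lattice, for any $N$ and any attractive coupling, the zeros of the partition function in the bare mass $m_0$ lie on an imaginary segment that depends neither on $N$ nor on the compactification lengths. For $m_0\neq0$ we deduce that the free energy is analytic, correlations decay exponentially and the effective coupling constant ($g$) is bounded. The $1/N$ expansion holds to all orders and reaches an accuracy exponential in $N$, uniformly in size and temperature. Hence the divergence of $g$ reported by Khanna {\it et al.} cannot occur in equilibrium. We show that it belongs to a false vacuum, and we solve that problem self-consistently at $N=\infty$ for any shape of the box. The false vacuum has a singular length $L_s$ if and only if the renormalized coupling exceeds a value $\lambda_*$, found in closed form. With $m$ the fermion mass, $\lambda_*=2\pi$ for $D=2$ and $4\pi/m$ for $D=3$, in place of the earlier thresholds $22.47$ and $101.42/m$. This length is unique, $g\propto(L-L_s)^{-1/2}$, and the temperature that removes the singularity is exactly $1/L_s$ evaluated for one compactified direction.
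\end{abstract}

\maketitle

\section{Introduction}

Strongly interacting matter is usually met in regions of a few fermi, and it changes its character at temperatures comparable to the inverse of that size. Since quantum chromodynamics is hard to treat in this domain, size and temperature effects are often studied in four-fermion models~\cite{NJL,GN,RWP}, of which the Gross-Neveu (GN) model is the simplest.

Mathematical control of the GN model has required a small parameter. The massive model has been constructed at weak coupling for $D=2$~\cite{GK} and at large $N$ for $D=3$~\cite{CFMS}. For $D=2$ and large $N$, mass generation has been proved with a cutoff~\cite{KMR}, and chiral long-range order on the lattice~\cite{FG}.

The massive model on a torus was investigated by Khanna, Malbouisson, Malbouisson and Santana~\cite{KMMS}; see also Refs.~\cite{MMSS,Rep}. They summed the chain of bubbles at a fixed fermion mass $m$, for $D=2,3,4$. Above a critical coupling, found numerically, the resulting coupling constant $g$ diverges at a finite compactification length. They interpreted this as a second-order transition to a spatially confined phase, which disappears on heating, and left its exponents open. Other studies of the model on a torus treat massless fermions at $N=\infty$~\cite{Nar,IMS}. In infinite space, at $D=2$ and $N=\infty$, a bare mass is known to turn the thermal transition at zero density into a crossover~\cite{STU} and to allow a false vacuum~\cite{FS}.

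Here we decide whether the transition exists, for every $N$, $D$, attractive coupling, size and temperature, at zero chemical potential. In equilibrium there is none unless the bare mass vanishes. This is proved on the lattice, with bounds that do not depend on $N$. The same bounds justify the $1/N$ expansion at every coupling. We then show that the pole of Ref.~\cite{KMMS} belongs to a metastable state, and obtain its exact threshold and exponent.

Our starting point is a Lee-Yang~\cite{LY} property. Lieb and Sokal~\cite{LS} showed that Gaussian averaging preserves a zero-free half-plane. Salmhofer and Seiler~\cite{SS} applied the Heilmann-Lieb theorem~\cite{HL} to fermions at infinite gauge coupling. The closest result is the recent Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi~\cite{RMZT} for a class of interacting fermion Hamiltonians that includes Hubbard models. So the property itself is known for interacting fermions. To our knowledge, the new points are a zero-free region in complex mass and coupling that is uniform in $N$, and its consequences for the GN model. The passage from zeros to clustering follows Refs.~\cite{PL,FR}. For the $1/N$ expansion we adapt the polynomial method of random matrix theory~\cite{CGTV,CGV}.

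Section~\ref{S2} treats the compactified model at finite $N$. The large-$N$ coupling constant is derived in Sec.~\ref{S3}. Section~\ref{S4} deals with the metastable state, first at zero and then at finite temperature. The last section compares our results with those of Ref.~\cite{KMMS}.

\section{Compactified Gross-Neveu model}\label{S2}

We take $N$ flavors of staggered fermions on a lattice of unit spacing, with $D\ge2$. There are $L_i$ sites along direction $i$, with $L_i\geq4$ even, and $V=L_1\cdots L_D$. The fields are antiperiodic in all directions and $L_D=1/T$. With $S_i$ the unit shift, the Dirac operator is
\begin{equation}
K=\frac12\sum_{i=1}^D(-1)^{x_1+\dots+x_{i-1}}(S_i-S_i^{-1}).
\end{equation}
It is real and antisymmetric. The operator $-K^2$ is diagonal in momentum space, with eigenvalues $\omega_k^2=\sum_i\sin^2k_i$ and $k_i=(2n_i+1)\pi/L_i$. In particular, $\|K\|\le\sqrt D$.

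The scalar density at $x$ is $\bar\psi P_x\psi$, where $P_x$ is diagonal and gives weight $1/\nu$ to each of $\nu$ sites. We allow the site $x$ alone ($\nu=1$) or the corners of the unit hypercube at $x$ ($\nu=2^D$)~\cite{HKK}. In both cases $P_x\ge0$, $\sum_xP_x=1$, and $P_x$ has rank $\nu N$. For any matrix $A$ of size $NV$, define
\begin{align}
Z(A,\lambda_0)&=\int d\bar\psi\,d\psi\;
e^{-\bar\psi A\psi+\frac{\lambda_0}{2N}\sum_x(\bar\psi P_x\psi)^2}\nonumber\\
&=\E\det\Big(A+\sum_x\sigma_xP_x\Big).\label{Z}
\end{align}
Here $\sigma_x=\sqrt{\lambda_0/N}\,\xi_x$, and $\E$ is the average over independent standard Gaussian variables $\xi_x$. Since $Z$ is a polynomial, $A$ and $\lambda_0$ may be complex.

The GN model has $A=K+m_0$ and $\lambda_0>0$. This sign of the coupling gives the chain of bubbles of Ref.~\cite{KMMS}. Wick ordering of the quartic term only shifts $m_0$.

Let $f=(NV)^{-1}\ln Z$, and let primes on $f$ denote $\partial/\partial m_0$. Gaussian integration by parts gives the effective mass and the effective coupling constant as
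\begin{align}
M_N&=m_0+\frac1V\sum_x\langle\sigma_x\rangle=m_0+\lambda_0f',\\
g_N&=\frac NV\sum_{x,y}\langle\sigma_x\sigma_y\rangle_{\rm conn}=\lambda_0+\lambda_0^2f''.\label{gN}
\end{align}
Thus $g_N$ is $N$ times the full scalar exchange at zero momentum. We also write $h=m_0/\lambda_0$.

\subsection{Zeros of the partition function}

The average in Eq.~(\ref{Z}) can be taken one variable at a time. Consider then a polynomial $p(z)$ of degree at most $n$, with no zeros for $\re z>a$, and a complex number $s$.

The zeros $\chi_k$ of the Hermite polynomial $\E(z+i\xi)^n$ are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{n-1}$. They are real and symmetric about zero, and $|\chi_k|\le2\sqrt n$. Hence $\E(z+s\xi)^n=\prod_k(z+w_k)$, with $w_k=is\chi_k$. Comparing coefficients gives $\E(s\xi)^j=e_j(w)/\binom nj$, where $e_j$ is the elementary symmetric polynomial. By Taylor's formula,
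\begin{align}
\E\,p(z+s\xi)&=\sum_j\frac{p^{(j)}(z)}{j!}\frac{e_j(w)}{\binom nj}\nonumber\\
&=P(z+w_1,\dots,z+w_n).\label{polar}
\end{align}
Here $P$ is the unique symmetric polynomial, affine in each of its $n$ arguments, with $P(z,\dots,z)=p(z)$.

The Grace-Walsh-Szeg\H{o} theorem~\cite{RS} states that, if all the arguments of such a $P$ lie in a half-plane, then its value equals $p(\zeta)$ for some $\zeta$ in that half-plane. Therefore Eq.~(\ref{polar}) has no zeros for
\begin{equation}
\re z>a+2\sqrt n\,|\im s|.\label{shift}
\end{equation}

Now write $\re A=(A+A^\dagger)/2$ and suppose that $\re A\ge b$. If $\re z_x>-b$ for all $x$, then
\[
\re\Big(A+\sum_xz_xP_x\Big)\ge\sum_x(b+\re z_x)P_x>0,
\]
so $\det(A+\sum_xz_xP_x)\neq0$. This determinant has degree at most $n=\nu N$ in each $z_x$. We apply Eq.~(\ref{shift}) to each variable in turn, with $s=\sqrt{\lambda_0/N}$, holding the others fixed in their half-planes. Each half-plane is shifted once, by $2|\im\sqrt{\nu\lambda_0}|$, and $N$ cancels. Setting $z_x=0$ at the end, we obtain
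\begin{equation}
\re A>2\,|\im\sqrt{\nu\lambda_0}|\ \Longrightarrow\ Z(A,\lambda_0)\ne0.\label{free}
\end{equation}
No positivity of the fermion determinant has been assumed.

For $\lambda_0>0$, define
\begin{equation}
R=\sqrt D+2\sqrt{\nu\lambda_0},\qquad I=[-iR,iR].
\end{equation}
Let $m_0$ be a complex number at distance $\delta>0$ from $I$. Let $\theta$ be the direction from the nearest point of $I$ to $m_0$, so that $\re(e^{-i\theta}m_0)=R|\sin\theta|+\delta$. For any matrix $J$,
\[
\re[e^{-i\theta}(K+m_0+J)]\ge\delta-\|J\|+2\sqrt{\nu\lambda_0}\,|\sin\theta|.
\]
Since $Z(e^{-i\theta}A,e^{-2i\theta}\lambda_0)=e^{-i\theta NV}Z(A,\lambda_0)$, Eq.~(\ref{free}) gives
\begin{equation}
Z(K+m_0+J,\lambda_0)\ne0\quad\text{for }\|J\|<\delta.\label{ball}
\end{equation}

At $J=0$, $Z$ is a monic polynomial in $m_0$, of degree $NV$, with real coefficients. We conclude that {\it all its zeros lie on $I$}, and that
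\begin{equation}
f=\int_{-R}^R\rho(dy)\,\ln(m_0-iy),\label{rho}
\end{equation}
with $\rho$ an even probability measure. In particular, $Z$ is even in $m_0$ and positive for real $m_0\ne0$.

\subsection{Bound on the coupling constant}

For real $m_0\neq0$, Eq.~(\ref{rho}) yields
\[
\frac{f'}{m_0}=\int\frac{\rho(dy)}{m_0^2+y^2},\qquad
f''=\int\rho(dy)\frac{y^2-m_0^2}{(m_0^2+y^2)^2}.
\]
Thus $|f''|\le f'/m_0\le m_0^{-2}$, and Eq.~(\ref{gN}) gives
\begin{equation}
|g_N|\le\frac{M_N}{h}\le\lambda_0\Big(1+\frac{\lambda_0}{m_0^2}\Big).\label{gbound}
\end{equation}
Therefore {\it $g_N$ is bounded uniformly in $N$, $D$, the lengths and the temperature}. The first inequality does not contain the cutoff, and it keeps its form under a multiplicative renormalization of $m_0+\sigma$.

\subsection{Decompactification and correlations}

The substitution $m_0=\frac R2(u^{-1}-u)$ maps the unit disk onto the complement of $I$, with $u=0$ corresponding to $m_0=\infty$. For $m_0>0$ we have $u=e^{-\kappa}$, where
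\begin{equation}
\kappa={\rm arcsinh}(|m_0|/R).
\end{equation}
Putting $y=R\cos\phi$, we find
\[
m_0-iy=\frac R{2u}(1-iue^{i\phi})(1-iue^{-i\phi}).
\]
Equation~(\ref{rho}) becomes a series that converges in the whole disk,
\begin{equation}
f=\ln\frac R{2u}-\sum_{k\ge1}\frac2k(iu)^k\,t_k,\qquad|t_k|\le1.\label{series}
\end{equation}
Here $t_k=\int\rho(dy)\cos k\phi$ is a fixed linear combination of the moments of $\rho$ of order at most $k$.

These moments are, up to constant factors, the coefficients of $f$ in powers of $1/m_0$. Expanding Eq.~(\ref{Z}) in $1/m_0$ expresses them as finite sums of connected diagrams. A diagram with $l$ fermion loops, $v$ scalar lines and $q$ hops contributes to $f$ a factor
\begin{equation}
\lambda_0^v\,N^{\,l-v-1}\,m_0^{-k},\qquad k=q+2v.\label{count}
\end{equation}
Connectedness requires $1\le l\le v+1$. Also, a hop or a scalar line changes each coordinate by at most one unit. A connected diagram with $k<L_i$ therefore cannot wind around direction $i$, and it has the same weight as on the lattice where that direction is infinite. Two facts follow:

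(a) $t_k$ is a real polynomial in $1/N$ of degree at most $k$;

(b) $t_k$ does not depend on $L_i$ once $L_i>k$.

By (b), $f$ has a limit when any set of lengths tends to infinity. If $L$ is the smallest of those lengths, the distance to the limit is at most
\begin{equation}
\frac{4e^{-\kappa L}}{L(1-e^{-\kappa})}.
\end{equation}
The limit is again of the form (\ref{series}). It is analytic for $m_0\notin I$, the derivatives converge as well, and Eq.~(\ref{gbound}) remains valid.

The limit is also analytic in $\lambda_0$. For complex $\lambda_0$, Eq.~(\ref{free}) and its rotations place the zeros in the region
\[
\re m_0\le2|\im\sqrt{\nu\lambda_0}|,\qquad |m_0|\le\sqrt D+2|\sqrt{\nu\lambda_0}|.
\]
So $f$ is analytic and locally bounded, uniformly in the lengths, on the domain $\re m_0>2|\im\sqrt{\nu\lambda_0}|$, which is convex in $(m_0,\sqrt{\lambda_0})$. It converges at large $|m_0|$, by the argument for (b). Vitali's theorem extends the convergence, with an analytic limit, to the whole domain.

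The same proof allows separate spacings $a_i$ along the axes, since complex $a_i$ lower $\re A$ by at most $\sum_i|\im a_i^{-1}|$. This gives analyticity in the physical lengths and temperature, at fixed numbers of sites.

We turn to the correlation functions. Let $O=\prod_{j=1}^p\bar\psi_{a_j}\psi_{b_j}$ be a nonzero monomial, with labels that include site and flavor. Choose $J$ with entries $t$ at the positions $(a_j,b_j)$ and zeros elsewhere. The $a_j$ are distinct, and so are the $b_j$, so $\|J\|=|t|$. The polynomial
\[
\frac{Z(K+m_0+J,\lambda_0)}{Z(K+m_0,\lambda_0)}=\Big\langle\prod_{j=1}^p(1-t\bar\psi_{a_j}\psi_{b_j})\Big\rangle
\]
equals one at $t=0$. By Eq.~(\ref{ball}), it has no zeros in $|t|<\delta$. Its coefficient of $t^p$ is $\pm\langle O\rangle$, whence
\begin{equation}
|\langle O\rangle|\le\delta^{-p}.\label{gram}
\end{equation}
Thus $\langle O\rangle$ is analytic in $u$ and uniformly bounded on compact subsets of the disk. Its Taylor coefficients stabilize as in (b), so it too converges on decompactification.

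Take two monomials of total degree $2p$, whose supports are at distance $r$ in the maximum norm on the torus. Let $C=\langle O_1O_2\rangle-\langle O_1\rangle\langle O_2\rangle$. Every diagram for $C$ joins the two supports, so $C=O(u^r)$ at $u=0$.

The circle $|u|=e^{-\epsilon}$ corresponds to the ellipse $|m_0-iR|+|m_0+iR|=2R\cosh\epsilon$, on which $\delta\ge R(\cosh\epsilon-1)$. Applying Eq.~(\ref{gram}) there, and the maximum principle to $C/u^r$, we get for real $m_0\ne0$
\begin{equation}
|C|\le\frac{2\,e^{-(\kappa-\epsilon)r}}{[R(\cosh\epsilon-1)]^p},\qquad0<\epsilon<\kappa.\label{cluster}
\end{equation}

The fermion propagator obeys a sharper bound, obtained by the device of Ref.~\cite{CT}. Let $\varphi$ be the distance to $y$ along the axis on which $x$ and $y$ are farthest apart. The change $\psi\to e^{\alpha\varphi}\psi$, $\bar\psi\to e^{-\alpha\varphi}\bar\psi$ leaves the interaction invariant. It gives $K$ a Hermitian part of norm at most $\sinh\alpha$. The argument for Eq.~(\ref{gram}) then applies with $\delta=|m_0|-\sinh\alpha$, and for any fixed flavor
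\begin{equation}
|\langle\bar\psi_x\psi_y\rangle|\le\frac{e^{-\alpha|x-y|}}{|m_0|-\sinh\alpha},\quad 0\le\sinh\alpha<|m_0|.
\end{equation}
The limiting rate, ${\rm arcsinh}|m_0|$, is that of the free theory.

We have shown that {\it for real $m_0\neq0$ there is no phase transition, for any $N$, any $\lambda_0>0$ and any toroidal topology: the free energy is analytic, and all correlations decay at a rate of at least $\kappa$}.

\section{Coupling constant in the large-$N$ limit}\label{S3}

\subsection{The $1/N$ expansion}

By (a) and Eq.~(\ref{series}), $t_k$ is a polynomial in $1/N$ that is bounded by one at the points $1,\frac12,\frac13,\dots$. We use two known inequalities for real polynomials $Q$ of degree at most $k$.

The first is the interpolation bound of Chen, Garza-Vargas and van Handel~\cite{CGV}. There are absolute constants $c_1>0$ and $c_2\ge1$ such that, if $|Q(1/N)|\le1$ for all positive integers $N$, then $|Q|\le c_2$ on $[0,c_1/k]$.

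The second is the inequality of the Markov brothers~\cite{BE}. On an interval of length $\Delta$,
\[
\max|Q^{(n)}|\le\frac{(2k^2/\Delta)^n}{(2n-1)!!}\max|Q|.
\]

Since $(2n-1)!!\ge n!$, together they give
\begin{equation}
\frac{|t_k^{(n)}|}{n!}\le c_2\Big(\frac k{c_1}\Big)^n\frac{(2k^2)^n}{(n!)^2}\quad\text{on }[0,c_1/k].\label{markov}
\end{equation}
Let $r_{kj}$ be the remainder of $t_k(1/N)$ after the first $j$ terms of its Taylor series at zero. If $k\le c_1N$, we bound it by Taylor's theorem. If $k>c_1N$, we bound $t_k(1/N)$ by one and each subtracted term by Eq.~(\ref{markov}). In both cases,
\begin{equation}
|r_{kj}|\le2c_2\Big(\frac k{c_1N}\Big)^j\sum_{n=0}^j\frac{(2k^2)^n}{(n!)^2}.
\end{equation}

We insert this in Eq.~(\ref{series}), for $|u|\le e^{-\kappa}$, and use
\begin{gather*}
\sum_{k\ge1}k^ae^{-\kappa k}\le\frac{a!\,(2/\kappa)^a}{e^{\kappa/2}-1},\\
(2n+j)!\le3^{2n+j}(n!)^2j!.
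\end{gather*}
The result is that, for all $N\geq1$ and $j\ge1$,
\begin{equation}
\Big|f-\sum_{n<j}\frac{f_n}{N^n}\Big|\le\frac{B^{j+1}j!}{N^j},\label{expansion}
\end{equation}
where $B$ depends only on $\kappa$. The $f_n$ are obtained by expanding each $t_k$ in Eq.~(\ref{series}), and they are analytic in $|u|<1$ by Eq.~(\ref{markov}). Cauchy's formula gives estimates of the same form for $M_N$ and $g_N$.

Stopping at $j=\lfloor N/B\rfloor$ leaves an error $O(\sqrt N\,e^{-N/B})$. Therefore {\it for $m_0\ne0$ and any $\lambda_0>0$, the $1/N$ series determines $f$, $M_N$ and $g_N$ up to an error exponentially small in $N$, uniformly in the lengths and the temperature}. In particular, the limit $N\to\infty$ commutes with decompactification and with $T\to0$.

\subsection{The equilibrium coupling constant}

By Eq.~(\ref{count}), the leading term $f_0$ collects the diagrams with $l=v+1$, which are trees of loops. As a series in $1/m_0$, their sum is the stationary value of the effective action for $\sigma$. It is evaluated on the unique power-series solution of
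\[
\sigma_x=\frac{\lambda_0}N\,{\rm tr}\,P_x\Big(K+m_0+\sum_y\sigma_yP_y\Big)^{-1}.
\]
Define
\begin{align}
G_L(M)&=\frac1V\sum_k\frac1{\omega_k^2+M^2},\\
H_L(M)&=\frac1V\sum_k\frac1{(\omega_k^2+M^2)^2},
\end{align}
where the index $L$ stands for all the lengths. In $(K+M)^{-1}=(M-K)(M^2-K^2)^{-1}$, the term odd in $K$ is antisymmetric, so all diagonal entries equal $MG_L(M)$. The solution is therefore a constant, $\sigma_x=M-m_0$, with
\begin{gather}
\Phi_L(M)\equiv M\Big[\frac1{\lambda_0}-G_L(M)\Big]=h,\label{gap}\\
f_0=-\frac{(M-m_0)^2}{2\lambda_0}+\frac1{2V}\sum_k\ln(\omega_k^2+M^2).\label{f0}
\end{gather}

For $h>0$, Eq.~(\ref{gap}) reads $h/M+G_L(M)=1/\lambda_0$. The left side decreases from $\infty$ to $0$ on $M>0$, with negative derivative. There is thus exactly one positive root, and it is real analytic in $m_0>0$. Both sides of Eq.~(\ref{f0}) are then real analytic, and they agree at large $m_0$, so they agree for all $m_0>0$. Negative $m_0$ follows by reflection. Hence {\it the equilibrium state at $N=\infty$ is the root of Eq.~(\ref{gap}) that has the sign of $m_0$}.

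Differentiating $f_0$, we find that $M_N\to M$ and $g_N\to g=dM/dh$, that is,
\begin{align}
\frac1g=\Phi_L'(M)&=\frac1{\lambda_0}+\frac1V\sum_k\frac{M^2-\omega_k^2}{(\omega_k^2+M^2)^2}\nonumber\\
&=\frac hM+2M^2H_L(M).\label{ginv}
\end{align}
The first line is the chain of bubbles. The second holds at any nonzero root of Eq.~(\ref{gap}). It shows that, for $M\neq0$, a pole requires $M$ and $m_0$ to have opposite signs.

\subsection{The pole at fixed mass}

From now on $N=\infty$. To compare with Ref.~\cite{KMMS}, we use Eqs.~(\ref{gap}) and (\ref{ginv}) with continuum momenta, absorbing the number of fermion species into the coupling. With $d\ge1$ compactified directions and a proper-time cutoff $\tau$, Poisson summation gives
\begin{gather}
G_L(M)=\int_\tau^\infty dt\,e^{-tM^2}p_L(t),\\
p_L(t)=(4\pi t)^{-D/2}\prod_{i=1}^d\vartheta(e^{-L_i^2/4t}),\\
\vartheta(q)=\sum_{n\in\mathbb Z}(-1)^nq^{n^2}=\prod_{n\ge1}\frac{1-q^n}{1+q^n}.
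\end{gather}
The function $H_L$ has an extra factor $t$ in the integrand. The product formula shows that $\vartheta$ decreases from $1$ to $0$, with $\vartheta'<0$. Consequently, $G_L$ increases strictly with each $L_i$, and $\sqrt t\,p_L(t)$ decreases strictly to zero as $t$ grows.

The parameters $m>0$ and $\lambda>0$ of Ref.~\cite{KMMS} are the values of $M$ and $g$ in infinite space, so that $\Phi_\infty(m)=h$ and $\Phi_\infty'(m)=1/\lambda$. Equivalently,
\begin{equation}
\frac1{\lambda_0}=\frac hm+G_\infty(m),\qquad
h=m\Big(\frac1\lambda-\frac1{\lambda_*}\Big),\label{dict}
\end{equation}
where
\begin{equation}
\frac1{\lambda_*}=2m^2H_\infty(m)=\frac{2m^{D-2}}{(4\pi)^{D/2}}\,\Gamma\Big(2-\frac D2,\tau m^2\Big).\label{lstar}
\end{equation}

For $D=2,3$ we eliminate $\lambda_0$ and set $\tau=0$. Only the finite difference $G_L(M)-G_\infty(m)$ then appears, and $\lambda_*=2\pi$ and $4\pi/m$, respectively. For $D\ge4$ we keep $\tau>0$, small enough that $G_\infty(m)>1/\lambda_*$. This ensures $\lambda_0>0$ for every $\lambda$.

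The inverse coupling of Ref.~\cite{KMMS} is $1/\lambda+\Pi(L)$, where $\Pi(L)=\Phi_L'(m)-\Phi_\infty'(m)$ is the subtracted bubble, taken there at $\tau=0$. In our notation, this inverse coupling is
\begin{equation}
\Phi_L'(m)=\frac hm+[G_\infty(m)-G_L(m)]+2m^2H_L(m).
\end{equation}
The last two terms are positive, so it can vanish only if $h<0$, that is, if $\lambda>\lambda_*$. The same sign is forced by Eq.~(\ref{ginv}) if the bare mass is retuned at each $L$ to keep $M=m$.

In either reading, the pole occurs with $M>0>m_0$. The effective potential at $M$ then exceeds that at $-M$ by $2|h|M$. Thus {\it the whole strong-coupling regime of Ref.~\cite{KMMS} is an expansion about a false vacuum}. Moreover, at fixed bare parameters $m$ does not solve Eq.~(\ref{gap}) at finite $L$. We now follow the actual solution.

\section{Metastable state at zero and finite temperature}\label{S4}

\subsection{Compactified model at $T=0$}

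We fix the ratios of the compactified lengths and let $L$ denote their common scale. As in Ref.~\cite{KMMS}, we consider constant masses and $g$ at zero momentum. By Eq.~(\ref{dict}), the positive roots of Eq.~(\ref{gap}) are the zeros of
\begin{equation}
\Psi_L(M)=G_L(M)-G_\infty(m)+h\Big(\frac1M-\frac1m\Big).\label{Psi}
\end{equation}
At such a zero, $1/g=-M\Psi_L'(M)$.

For $\lambda<\lambda_*$ we have $h>0$. Then $\Psi_L$ is decreasing and $\Psi_L(m)<0$, so $M<m$. Equation~(\ref{ginv}) gives, for all sizes,
\begin{equation}
0<g<\frac mh=\frac{\lambda\lambda_*}{\lambda_*-\lambda}.\label{weak}
\end{equation}

For $\lambda=\lambda_*$ the bare mass vanishes. The difference $G_L(0)-G_\infty(m)$ increases with $L$, from $-G_\infty(m)$ (which is $-\infty$ if $\tau=0$) to positive values. It vanishes at a single length $L_*$, and a positive root exists precisely for $L>L_*$. Since $G_L$ is analytic in $M^2$ at the origin, with negative slope, both $M^2$ and $1/g$ vanish linearly in $L-L_*$. This is the familiar chiral transition of the massless model~\cite{RWP,IMS}.

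For $\lambda>\lambda_*$ we have $h<0$, and we must count the zeros of $\Psi_L$. With $s=M^2$,
\begin{gather*}
\Psi_L=-\frac1{\lambda_0}+\int_0^\infty dt\,e^{-ts}w(t),\\
w(t)=p_L(t)\,1_{t>\tau}-\frac{|h|}{\sqrt{\pi t}}.
\end{gather*}
Because $\sqrt t\,p_L(t)$ decreases to zero, there is $t_0\ge\tau$ such that $w$ is positive on $(\tau,t_0)$ and negative outside $[\tau,t_0]$. Therefore
\begin{multline}
(\partial_s+\tau)(\partial_s+t_0)\Psi_L=-\frac{\tau t_0}{\lambda_0}\\
+\int_0^\infty dt\,(t-\tau)(t-t_0)e^{-ts}w(t)<0.
\end{multline}
For $\tau=0$ and $D=2,3$, the constant is removed by $\partial_s$ and the last integral converges.

Since $\partial_s+a=e^{-as}\partial_se^{as}$, each of the two factors lowers the number of zeros by at most one, by Rolle's theorem. Hence $\Psi_L$ has at most two zeros, counted with multiplicity. This is Descartes' rule of signs for Laplace transforms, and it holds for $L=\infty$ too.

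Both $\Psi_L$ and $\Psi_\infty$ tend to $-\infty$ as $M\to0$, because $G_\infty(M)$ grows at most logarithmically. The function $\Psi_\infty$ vanishes at $m$, with slope $-1/\lambda m$. Its second zero must then lie below $m$, and $\Psi_L<\Psi_\infty\le0$ for $M\ge m$. So all the zeros of $\Psi_L$ lie in $(0,m)$. Define
\begin{equation}
W=\max_{0<M\le m}\Psi_L(M).
\end{equation}

This quantity is continuous and strictly increasing in each length. It is positive for $L\to\infty$. It is negative for $L\to0$, since $W\le G_L(0)-G_\infty(m)$. It therefore vanishes at exactly one length, $L_s$.

For $L<L_s$ there is no positive root. For $L>L_s$ there are two simple ones. The larger has $g>0$ and tends to $m$ as $L\to\infty$; it is the metastable state. At $L_s$ the two roots merge at a value $M_s$. A triple zero is excluded, so $\Psi''<0$ there, while $\partial_L\Psi>0$. Expanding around this point gives, as $L\downarrow L_s$,
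\begin{align}
M-M_s&\simeq\Big(\frac{2\,\partial_L\Psi}{|\Psi''|}\Big)^{1/2}(L-L_s)^{1/2},\\
g&\simeq\frac{(L-L_s)^{-1/2}}{M_s\,(2\,\partial_L\Psi\,|\Psi''|)^{1/2}}.\label{expo}
\end{align}

We conclude that {\it for every $D\ge2$ and every shape of the box, the coupling constant of the state that reduces to $(m,\lambda)$ in infinite space diverges at a finite length if and only if $\lambda\ge\lambda_*$. The length is unique. The exponent is $1$ at $\lambda=\lambda_*$ and $1/2$ for $\lambda>\lambda_*$.} In the latter case the singularity is a spinodal, and the equilibrium state, which has $M<0$, remains regular.

\subsection{Dependence of $L_s$ on $\lambda$}

As $\lambda$ grows from $\lambda_*$, so does $|h|$, and Eq.~(\ref{Psi}) decreases on $(0,m)$. Thus $L_s$ increases strictly with $\lambda$.

If $L\le L_*$, then $W<0$ for all $h<0$. If $L>L_*$, then $W>0$ for small $|h|$. Hence $L_s\downarrow L_*$ as $\lambda\downarrow\lambda_*$.

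At $\lambda=\infty$, the zero of $\Psi_\infty$ at $m$ is double. There is then no other zero, so $\Psi_\infty\le0$ and $W<0$ for every finite $L$. By continuity, $L_s\to\infty$ as $\lambda\to\infty$.

For $D=3$ and $d=1$ the curve is elementary. In this case
\[
G_L(M)-G_\infty(m)=\frac m{4\pi}-\frac1{2\pi L}\ln\Big(2\cosh\frac{ML}2\Big).
\]
With $x=ML/2$, $y=mL/2$ and $\eta=1-\lambda_*/\lambda$, we have
\[
2\pi L\,\Psi_L=(1+\eta)y-\ln(2\cosh x)-\eta y^2/x.
\]
A double zero requires $\eta y^2=x^2\tanh x$ and $(1+\eta)y=\ln(2\cosh x)+x\tanh x$. So $y$ and $\eta y$ are the roots $z_+>z_-$ of
\begin{equation}
z^2-[\ln(2\cosh x)+x\tanh x]\,z+x^2\tanh x=0.
\end{equation}
They are real and distinct, since the left side is negative at $z=x$. As $x$ runs over $(0,\infty)$,
\begin{equation}
L_s=\frac{2z_+}m,\qquad\lambda=\frac{4\pi}m\,\frac{z_+}{z_+-z_-}.
\end{equation}

\subsection{Compactified model at $T\ne0$}

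The inverse temperature enters $W$ as one more length, and the count of zeros and Eq.~(\ref{weak}) are unchanged. For $\lambda>\lambda_*$, let $L_s^{(1)}(\lambda)$ be the spinodal length for a single compactified direction, and set
\begin{equation}
T_d(\lambda)=1/L_s^{(1)}(\lambda).\label{Td}
\end{equation}

If $T\ge T_d$, then $W\le0$ already in infinite space, and $W<0$ in any finite box. There is no metastable state, and no singularity at any finite $L$.

If $T<T_d$, then $W$ is positive for large $L$ and negative for small $L$. There is exactly one singular length $L_s(T)$, at which Eq.~(\ref{expo}) holds. By monotonicity, $L_s(T)$ increases with $T$ and tends to infinity as $T\uparrow T_d$.

Thus {\it Eq.~(\ref{Td}) is the exact temperature at which the singularity disappears, for every shape of the box and every $\lambda>\lambda_*$}. It decreases with $\lambda$, from the chiral critical temperature $T_*$ of the massless model to zero.

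Compactifying further directions lowers $W$. For a box with equal sides we therefore have
\begin{equation}
L_s(T)\,T_d\ge1,\label{product}
\end{equation}
with equality only for one compactified direction at $T=0$. Monotonicity also excludes re-entrant behavior. The anomalous ranges of $\lambda$ that had to be discarded in Ref.~\cite{KMMS} have no counterpart here.

\section{Concluding remarks}

We have examined the massive GN model on a torus without assuming that the coupling or $1/N$ is small. Whenever the bare mass is nonzero, the lattice model has an analytic free energy, exponentially decaying correlations and a bounded effective coupling. Its $1/N$ expansion is controlled by Eq.~(\ref{expansion}) at all sizes and temperatures. The equilibrium transition proposed in Ref.~\cite{KMMS} is therefore absent.

A size-driven singularity does occur in the false vacuum. Table~\ref{tab} compares its exact threshold, which is independent of the shape of the box, with the earlier values. For $D=4$ the threshold depends on the cutoff, and it lies below the earlier value whenever $\tau m^2\le1$.

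\begin{table}[h]
\caption{Threshold $\lambda_c$ found at fixed mass in Ref.~\cite{KMMS}, for equal sides at $T=0$, and the exact threshold $\lambda_*$. The last column gives the known chiral temperature~\cite{RWP,IMS}, which is the supremum of $T_d$; $\gamma$ is Euler's constant.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccc}
$D$&$\lambda_c\,m^{D-2}$&$\lambda_*\,m^{D-2}$&$T_*/m$\\
\hline
2&$22.47$&$2\pi$&$e^\gamma/\pi$\\
3&$101.42$&$4\pi$&$1/\ln4$\\
4&$439.54$&$8\pi^2/\Gamma(0,\tau m^2)$&cutoff dependent
\end{tabular}
\end{ruledtabular}
\end{table}

Equations~(\ref{Td}) and (\ref{product}) are the exact counterparts of relations between length and temperature that were observed numerically in Ref.~\cite{KMMS}. With the mass $m\approx350$ MeV used there, $T_*\approx198$ MeV for $D=2$ and $252$ MeV for $D=3$, so hadronic scales are again obtained. The interpretation is different, however. The metastable state exists in boxes larger than $L_s$ and is lost on compression or heating, so $L_s$ is not a confining length.

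Our finite-$N$ results hold at any fixed lattice spacing. We have not constructed the continuum limit at finite $N$, and the constants in Eqs.~(\ref{cluster}) and (\ref{expansion}) deteriorate as $m_0\to0$ in lattice units. The analysis of the false vacuum is restricted to $N=\infty$ and to constant fields. Its lifetime at finite $N$, and the effects of finite density, remain to be studied.

\begin{thebibliography}{99}
\bibitem{NJL} Y. Nambu and G. Jona-Lasinio, Phys. Rev. {\bf 122}, 345 (1961).
\bibitem{GN} D. J. Gross and A. Neveu, Phys. Rev. D {\bf 10}, 3235 (1974).
\bibitem{RWP} B. Rosenstein, B. J. Warr, and S. H. Park, Phys. Rep. {\bf 205}, 59 (1991).
\bibitem{GK} K. Gaw\c{e}dzki and A. Kupiainen, Commun. Math. Phys. {\bf 102}, 1 (1985); J. Feldman, J. Magnen, V. Rivasseau, and R. S\'en\'eor, {\it ibid.} {\bf 103}, 67 (1986).
\bibitem{CFMS} C. de Calan, P. A. Faria da Veiga, J. Magnen, and R. S\'en\'eor, Phys. Rev. Lett. {\bf 66}, 3233 (1991).
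\bibitem{KMR} C. Kopper, J. Magnen, and V. Rivasseau, Commun. Math. Phys. {\bf 169}, 121 (1995).
\bibitem{FG} S. Fabbri and L. Goller, arXiv:2606.13075.
\bibitem{KMMS} F. C. Khanna, A. P. C. Malbouisson, J. M. C. Malbouisson, and A. E. Santana, {\it Phase transition in the massive Gross-Neveu model in toroidal topologies}, arXiv:1203.3580.
\bibitem{MMSS} A. P. C. Malbouisson, J. M. C. Malbouisson, A. E. Santana, and J. C. da Silva, arXiv:hep-ph/0409263.
\bibitem{Rep} F. C. Khanna, A. P. C. Malbouisson, J. M. C. Malbouisson, and A. E. Santana, Phys. Rep. {\bf 539}, 135 (2014), arXiv:1409.1245.
\bibitem{Nar} R. Narayanan, Phys. Rev. D {\bf 101}, 096001 (2020).
\bibitem{IMS} T. Inagaki, Y. Matsuo, and H. Shimoji, arXiv:2108.03583.
\bibitem{STU} O. Schnetz, M. Thies, and K. Urlichs, arXiv:hep-th/0511206, and references therein.
\bibitem{FS} Y. Frishman and J. Sonnenschein, arXiv:1603.00067.
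\bibitem{LY} T. D. Lee and C. N. Yang, Phys. Rev. {\bf 87}, 410 (1952).
\bibitem{LS} E. H. Lieb and A. D. Sokal, Commun. Math. Phys. {\bf 80}, 153 (1981).
\bibitem{SS} M. Salmhofer and E. Seiler, Commun. Math. Phys. {\bf 139}, 395 (1991).
\bibitem{HL} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. {\bf 25}, 190 (1972).
\bibitem{RMZT} C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi, {\it Lee-Yang theorem for fermions}, arXiv:2609.23942; see also C. Rayudu and J. Takahashi, {\it Spectral gap of Lee-Yang Hamiltonians}, arXiv:2607.10765.
\bibitem{PL} O. Penrose and J. L. Lebowitz, Commun. Math. Phys. {\bf 39}, 165 (1974).
\bibitem{FR} J. Fr\"ohlich and P.-F. Rodriguez, J. Stat. Phys. {\bf 166}, 828 (2017).
\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp, and R. van Handel, {\it A new approach to strong convergence}, arXiv:2405.16026.
\bibitem{CGV} C.-F. Chen, J. Garza-Vargas, and R. van Handel, {\it A new approach to strong convergence II. The classical ensembles}, arXiv:2412.00593, Proposition 3.1.
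\bibitem{HKK} S. Hands, A. Koci\'c, and J. B. Kogut, Ann. Phys. (N.Y.) {\bf 224}, 29 (1993).
\bibitem{RS} Q. I. Rahman and G. Schmeisser, {\it Analytic Theory of Polynomials} (Oxford University Press, Oxford, 2002), Chap. 3.
\bibitem{CT} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{BE} P. Borwein and T. Erd\'elyi, {\it Polynomials and Polynomial Inequalities} (Springer, New York, 1995), Chap. 5.
\end{thebibliography}

\end{document}
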